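\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Cu}{C^b_{\rm unif}}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{Generic finite-time blow-up in a parabolic-elliptic chemotaxis system with logistic source on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chemotaxis system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^3,\ t>0,\\
0=\Delta v-v+u,& x\in\R^3,\ t>0,
\end{cases}
$$
with positive constants $a,b,\chi$. We prove that finite-time blow-up is generic as soon as
$$
\chi\ge\chi_*\max\{b,\,b/a\},
$$
where $\chi_*$ is an absolute constant. The nonnegative initial functions that blow up contain an open and dense subset of the positive cone of $C_0(\R^3)$, of $L^1\cap C_0$, and of $H^s$ for $s>3/2$. No symmetry and no largeness is assumed. In particular, there is no small-data global existence. For every small $\ep$ there are smooth compactly supported data of mass and height at most $\ep$ that blow up, stably under perturbation, by time $C\ln(1/\ep)$. The condition on $\chi$ is optimal up to the value of $\chi_*$.
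\end{abstract}

\section{Introduction and the Statements of Main Results}

Cells that secrete a chemical and climb its gradient tend to aggregate. Keller and Segel \cite{KS} described this process by a system for the cell density $u$ and the chemical concentration $v$. If the chemical diffuses fast and the cells reproduce logistically, the system on the whole space is
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
0=\Delta v-v+u,& x\in\R^N,\ t>0.
\end{cases}
\end{equation}
Throughout, $a,b,\chi>0$. The basic question is which initial functions give global solutions.

On bounded domains, Tello and Winkler \cite{TW} proved that all solutions are global and bounded when $b>\frac{(N-2)_+}{N}\chi$; see \cite{KaS} for the borderline case. Salako and Shen \cite{SS} developed the theory on $\R^N$. Let $\Cu$ denote the bounded uniformly continuous functions. Their results include the following.

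\medskip
\noindent$\bullet$ Each nonnegative $u_0\in\Cu$ generates a unique classical solution on a maximal interval $[0,\Tm(u_0))$. If $\Tm(u_0)<\infty$, then $\|u(t)\|_\infty$ is unbounded on this interval.

\smallskip
\noindent$\bullet$ Under the Tello--Winkler condition, $\Tm(u_0)=\infty$ for all nonnegative $u_0\in L^1\cap L^p$, where $p>N$ and $p\ge2$.

\smallskip
\noindent$\bullet$ If $\chi$ is small, every nonzero compactly supported population, however small, spreads at a linear rate and converges to $a/b$ behind the front.

\medskip
\noindent Hassan, Shen and Zhang \cite{HSZ} removed the integrability assumption in the second result, and the speed in the third was studied further in \cite{SSX}. Salako and Shen left open whether a given initial function yields a global solution once the Tello--Winkler condition fails.

Since then, blow-up has been found for particular initial functions. Winkler \cite{W2} treated some subquadratic damping terms. Fuest \cite{Fu} reached quadratic damping in balls of dimension $N\ge5$, for the J\"ager--Luckhaus form of the second equation. Liu, Wang and Zhou \cite{LWZ} constructed a blow-up solution on $\R^3$ for every $b<\chi/3$, in the model with $a=0$ and $-\Delta v=u$. For a fully parabolic model, see \cite{FLM}. These results concern radial data chosen to produce a collapse. They are compatible with the picture that holds without a source, in which all data that are small in $L^{N/2}$ give global solutions \cite{CPZ}.

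The aim of this paper is to show that this picture is false for \eqref{main}. With strong chemotaxis, the logistic source turns blow-up into the typical behavior, even for arbitrarily small data. From now on $N=3$, and our hypothesis is
\begin{equation}\label{H}
\chi\ge\chi_*\max\{b,\ b/a\}.
\end{equation}
We say that $u_0\ge0$ is \emph{small on large balls} if $\inf_{y}\sup_{|x-y|\le R}u_0(x)=0$ for every $R>0$. This holds for all front-like functions and for all functions in $C_0(\R^3)$, the continuous functions vanishing at infinity.

\begin{tm}\label{T1}
There is an absolute constant $\chi_*$ such that \eqref{H} implies the following. Let $0\le u_0\in\Cu$ be small on large balls, with $\Tm(u_0)=\infty$. For every $k\in\mathbb N$ and $\ep\in(0,\frac12)$ there are a nonnegative $\varphi\in C_c^\infty(\R^3)$ with $\|\varphi\|_{W^{k,1}}\le\ep$ and a number $r>0$ such that
$$
\Tm(\tilde u_0)\le C\ln\frac1\ep
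\qquad\text{whenever}\quad 0\le\tilde u_0\in\Cu,\quad \|\tilde u_0-u_0-\varphi\|_\infty<r .
$$
The constant $C$ depends only on $a,b,\chi$ and $k$.
\end{tm}

Taking $u_0=0$ gives blow-up from data of arbitrarily small mass and height. The logarithmic order cannot be improved. Indeed, comparison with $y'=ay+\chi y^2$ shows that $\Tm(u_0)\ge a^{-1}\ln\big(1+a/(\chi\|u_0\|_\infty)\big)$.

Our main result is the following.

\begin{tm}\label{T2}
Assume \eqref{H}. Let $X$ be a Banach space with continuous embeddings $W^{k,1}(\R^3)\subset X\subset C_0(\R^3)$ for some $k$, and let $X_+$ be its cone of nonnegative functions. Then
$$
\{u_0\in X_+:\ \Tm(u_0)<\infty\}
$$
contains an open and dense subset of $X_+$.
\end{tm}

Admissible spaces include $C_0$, $L^1\cap C_0$, $H^s$ with $s>3/2$, and the fractional power spaces of $L^p$ used in \cite{SS}. Thus, under \eqref{H}, the localized data for which a classical solution can spread for all time form a nowhere dense set.

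Both terms in \eqref{H} are needed. If $\chi<3b$, all solutions are global \cite{SS,HSZ}. The other term is accounted for by the next theorem.

\begin{tm}\label{T3}
There is an absolute constant $c_*>0$ with the following property. If $\chi\le c_*\,b/a$, then every nonnegative $u_0\in\Cu$ with $\|u_0\|_\infty$ sufficiently small generates a global bounded solution.
\end{tm}

Hence the conclusion of Theorem \ref{T2} holds when $\chi/\max\{b,b/a\}$ is large and fails when it is small.

We know of no earlier small-data or generic blow-up result in the presence of a logistic source. Without a source, Winkler \cite{W1} showed that blow-up data for the fully parabolic system are dense among radial data, in a topology weak enough to allow highly concentrated perturbations. Choi and Seo \cite{CS} recently proved generic singularity formation for planar systems with large mass. In Theorem \ref{T1}, by contrast, the perturbation is small together with any prescribed number of its derivatives, and the mass that collapses is produced by the source.

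The proof follows a small population through three stages.
\begin{enumerate}
\item A low and wide plateau grows to the carrying capacity. This is the hair-trigger effect of \cite{AW}. The plateau carries a much smaller ripple, chosen so that the solution then leaves the equilibrium along a prescribed unstable direction.
\item In the limit $\chi\to\infty$, this direction leads to an ancient solution of the J\"ager--Luckhaus equation \cite{JL}. We prove that it blows up with the explicit self-similar profile of Brenner et al.\ \cite{BCKSV}.
\item That profile is stable, by Glogi\'c and Sch\"orkhuber \cite{GS} in the radial case and by Li and Zhou \cite{LZ} in general. We show that the blow-up survives the quadratic damping, which is scaling critical, and an arbitrary bounded background.
\end{enumerate}
The theorem of Li and Zhou is the only deep result that we import. The first stage uses classical tools of nonlinear instability theory; compare \cite{Gr,GH}. Self-similar asymptotics of radial solutions were studied in \cite{Se,GMS}. Our proof in the second stage is self-contained, and uses auxiliary functions in the manner of Friedman and McLeod \cite{FM} and Souplet and Winkler \cite{SW}.

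The results have three limitations. They are confined to $N=3$, the dimension treated in \cite{LZ}. The constant $\chi_*$ is not explicit, and we do not know whether blow-up is generic for all $\chi>3b$ when $a$ is large. Finally, the perturbation $\varphi$ is placed far from the bulk of $u_0$, so we make no claim about genericity among data supported in one fixed ball.

Section 2 contains the normalization and the basic estimates. Section 3 treats the limit equation, and Section 4 connects small data to it. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6.

\section{Preliminaries}

In this section we rescale the system and collect the estimates used later. Set
$$
\beta=\frac b\chi,\qquad \mu=\Big(\frac{b}{\chi a}\Big)^{1/2},\qquad K_\mu=(\mu^2-\Delta)^{-1}.
$$
Condition \eqref{H} says that $\beta$ and $\mu^2$ are at most $1/\chi_*$. Writing the density as $\frac ab\,u(x/\mu,t/\mu^2)$ turns \eqref{main} into
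\begin{equation}\label{E}
u_t=\Delta u-\nabla\cdot(u\nabla K_\mu u)+\beta u(1-u).
\end{equation}
We work with \eqref{E} until the end of Section 5. If $V$ is a solution of \eqref{E}, then $u=V+f$ is another one exactly when
\begin{equation}\label{F}
f_t=\Delta f+A_Vf+\B(f,f),
\end{equation}
where
\begin{align*}
\B(f,g)&=-\nabla\cdot(f\nabla K_\mu g)-\beta fg,\\
A_Vf&=-\nabla\cdot(f\nabla K_\mu V+V\nabla K_\mu f)+\beta(1-2V)f .
\end{align*}
We write $\B_0$ for $\B$ with $\beta=\mu=0$. Norms $\|\cdot\|_q$ are those of $L^q(\R^3)$.

\begin{lem}\label{Lest}
Let $\beta,\mu\in[0,1]$ and $t>0$. With an absolute constant $C$,
\begin{align}
\|e^{t\Delta}\B(f,g)\|_2&\le Ct^{-3/4}\|f\|_2\|g\|_2,\label{b1}\\
\|e^{t\Delta}(\B-\B_0)(f,g)\|_2&\le C\big(\beta t^{-3/4}+\mu^{1/2}t^{-1/2}\big)\|f\|_2\|g\|_2.\label{b2}
\end{align}
If $\mu>0$, then also
\begin{align}
\|e^{t\Delta}A_Vf\|_q&\le C(1+\|V\|_\infty)(1+\mu^{-1}t^{-1/2})\|f\|_q,\qquad q=2,\infty,\label{a1}\\
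\|e^{t\Delta}(A_Vf+V\Delta K_\mu f)\|_2&\le\big(\beta\|1-2V\|_\infty+C\mu^{-2}\|\nabla V\|_\infty(1+t^{-1/2})\big)\|f\|_2.\label{a2}
\end{align}
\end{lem}

\begin{proof}
Sobolev's inequality gives $\|\nabla K_\mu g\|_6\le C\|g\|_2$. The operators $e^{t\Delta}\nabla:L^{3/2}\to L^2$ and $e^{t\Delta}:L^1\to L^2$ have norm at most $Ct^{-3/4}$. This proves \eqref{b1}.

The symbol of $\nabla(K_\mu-K_0)$ has modulus $\mu^2|\xi|^{-1}(\mu^2+|\xi|^2)^{-1}$, whose $L^2$ norm is $C\mu^{1/2}$. Hence $\|\nabla(K_\mu-K_0)g\|_\infty\le C\mu^{1/2}\|g\|_2$, and \eqref{b2} follows.

The kernels of $K_\mu$ and $\nabla K_\mu$ have $L^1$ norms $\mu^{-2}$ and $C\mu^{-1}$. This gives \eqref{a1}. It also gives \eqref{a2}, once we expand $\nabla\cdot(V\nabla K_\mu f)$ and write $\nabla K_\mu V=K_\mu\nabla V$.
\end{proof}

We say that $A_V$ has \emph{size $m$} on a time interval if, at all times in that interval,
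$$
\|e^{\tau\Delta}A_V\|_{L^2\to L^2}\le m^2+m\tau^{-1/2}\qquad\text{for all }\tau>0 .
$$
The singularities in Lemma \ref{Lest} are integrable. Therefore \eqref{F} has a unique maximal mild solution in $C_tL^2$, which continues as long as $V$ exists and $\|f\|_2$ stays bounded. We call it the \emph{$L^2$ solution}. Stability estimates for it follow from the singular Gronwall inequality \cite[Lemma 7.1.1]{He}.

\begin{lem}\label{Lloc}
Fix $\beta,\mu\in(0,1]$ and $M\ge1$.
\begin{itemize}
\item[(1)] There is $\tau>0$ such that every $V_0\in\Cu$, of any sign, with $\|V_0\|_\infty\le M$ generates a solution of \eqref{E} on $[0,\tau]$ with $|V|\le2M$.
\item[(2)] Let $V$ be a bounded solution on $[0,\tau]$, and let $f_0\in L^2\cap\Cu$. Then the solution $u$ of \eqref{E} with datum $V(0)+f_0$ exists on $[0,\tau]$ if and only if the $L^2$ solution $f$ with datum $f_0$ does. In that case $u=V+f$.
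\item[(3)] If $u$ and $\bar u$ solve \eqref{E} on $[0,t]$ and are bounded by $M$, then for every $x$
$$
|u(x,t)-\bar u(x,t)|\le Ce^{Ct}\sup_{x'}e^{-\mu|x-x'|/2}|u(x',0)-\bar u(x',0)|,\qquad C=C(M,\mu).
$$
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is the contraction argument of \cite[Section 3.1]{SS}, which does not use the sign of the data.

The difference $D=u-\bar u$ of two bounded solutions solves the linear equation
$$
D_t=\Delta D-\nabla\cdot(D\nabla K_\mu u+\bar u\nabla K_\mu D)+\beta(1-u-\bar u)D .
$$
The heat kernel, its gradient and the kernel of $\nabla K_\mu$ are integrable against $e^{\mu|x|/2}$. Duhamel's formula and Gronwall's inequality in the weighted supremum norm give (3).

The same linear equation is well posed in $L^\infty$ and in $L^2\cap L^\infty$, which proves the ``only if'' part of (2). For the converse, note that $\|e^{t\Delta}\B(f,f)\|_\infty\le Ct^{-3/4}\|f\|_2\|f\|_\infty$. Together with \eqref{a1}, this shows that $\|f\|_\infty$ stays bounded as long as $\|f\|_2$ does.
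\end{proof}

The equation $f_t=\Delta f+\B_0(f,f)$ is the classical parabolic-elliptic Keller--Segel equation. It has the explicit solution \cite{BCKSV}
$$
Q_*(x,t)=\frac1{1-t}\,Q\Big(\frac x{\sqrt{1-t}}\Big),\qquad Q(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2}.
$$
Let $(\mathcal R_{\lambda,y}f)(x)=\lambda^2f(y+\lambda x)$, so that $\|\mathcal R_{\lambda,y}f\|_2=\lambda^{1/2}\|f\|_2$. We end this section with the stability theorem for $Q_*$.

\begin{tm}[{Li and Zhou \cite[Theorem 1.1]{LZ}}]\label{TLZ}
There are $\delta_0,\nu,C>0$ with the following property. If $\|f_0-Q\|_{H^2(\R^3)}\le\delta_0$, then the solution of $f_t=\Delta f+\B_0(f,f)$ with datum $f_0$ blows up at a time $T$ and a point $y$ with $|T-1|+|y|\le C\|f_0-Q\|_{H^2}$, and
$$
\|\mathcal R_{\sqrt{T-t},\,y}f(t)-Q\|_{H^2}\le C(T-t)^\nu\qquad\text{for }0<t<T .
$$
\end{tm}

\section{Self-similar blow-up in the limit equation}

For $V=1$ and $\beta,\mu\to0$, equation \eqref{F} formally becomes the J\"ager--Luckhaus equation
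\begin{equation}\label{JL}
\rho_t=\Delta\rho+\rho+\B_0(\rho,\rho).
\end{equation}
In this section we construct a solution of \eqref{JL} that comes from $0$ at $t=-\infty$ and blows up with profile $Q$.

Let $Y$ be the space of $C^2$ functions with finite norm
$$
\|f\|_Y=\max_{|\alpha|\le2}\|(1+|x|^2)^2\partial^\alpha f\|_\infty .
$$
For radial $f$, put $r=|x|$, $s=r^2$ and
$$
\bar f(s)=r^{-3}\int_0^rf(r')r'^2\,dr'=\int_0^1f(\vartheta r)\vartheta^2d\vartheta,
\qquad\text{so that}\qquad f=3\bar f+2s\bar f_s .
$$

\subsection{Convergence to the explicit profile}

\begin{prop}\label{Prad}
Let $\rho_0\in Y$ be radial and smooth, with bounded derivatives and $\rho_0\ge-1$. Assume that $w=\frac13+\bar\rho_0$ satisfies
\begin{equation}\label{shape}
w>\tfrac13,\qquad 0<-w_s\le\tfrac14\,w\,(w-\tfrac13)\qquad\text{for all }s\ge0 .
\end{equation}
Then the $L^2$ solution of \eqref{JL} with datum $\rho_0$ blows up at a finite time $T$, and there is a function $\lambda(t)\to0$ such that
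$$
\|\mathcal R_{\lambda(t),0}\,\rho(t)-Q\|_2\to0\qquad\text{as }t\to T .
$$
\end{prop}

\begin{proof}
Let $[0,T)$ be the maximal interval. On its compact subintervals $\rho$ is radial and smooth, with bounded derivatives. The function $u=1+\rho$ solves $u_t=\Delta u-\nabla\cdot(u\nabla K_0\rho)$, so $u\ge0$. Since the drift term in \eqref{JL} is in divergence form,
\begin{equation}\label{L1}
\|\rho(t)\|_1\le e^t\|\rho_0\|_1 .
\end{equation}
In particular, the solution continues as long as it is bounded.

The function $w=\bar u=\frac13+\bar\rho$ solves
$$
w_t=w_{rr}+\frac4rw_r+(w-\tfrac13)(3w+rw_r).
$$
Hence $w>\frac13$, and $w\to\frac13$ as $r\to\infty$, locally uniformly in $t$. Put
$$
z=\frac1w\in(0,3),\qquad p=z_s,\qquad z_0(t)=z(0,t).
$$
A direct computation gives
\begin{equation}\label{zeq}
u=\frac3z-\frac{2sp}{z^2},\qquad z_t=4sp_s+10p-3+\frac{2sp(1-4p)}z+z-\frac23sp .
\end{equation}
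Define
$$
\mathcal P=\partial_t-4s\,\partial_s^2-\Big(14+\frac{2s(1-8p)}z-\frac23s\Big)\partial_s .
$$
From \eqref{zeq} and its derivative in $s$,
\begin{equation}\label{Peq}
\mathcal Pz=-3-4p+\frac{8sp^2}z+z,\qquad
\mathcal Pp=2p(1-4p)\frac{z-sp}{z^2}+\frac p3 .
\end{equation}
The operator $4s\partial_s^2+14\partial_s$ is the radial Laplacian of $\R^7$. On compact time intervals, $p$, $sp$ and $1/z$ are bounded, and the remaining drift in $\mathcal P$ is $O(r)\partial_r$. So the maximum principle applies to bounded solutions.

\medskip
\noindent\textbf{Step 1. Upper bound for $p$, and blow-up.}
By \eqref{shape} we have $p>0$ initially, and then $p>0$ for all $t$ by \eqref{Peq}. Let $J=p-(3-z)/12$. The last inequality in \eqref{shape} says that $J\le0$ initially. Substituting $1-4p=z/3-4J$ in \eqref{Peq}, we find
$$
\mathcal PJ=\Big(1-\frac{8p(z-sp)}{z^2}\Big)J-\frac p3 .
$$
Therefore
\begin{equation}\label{pup}
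0<p\le\frac{3-z}{12}<\frac14 .
\end{equation}
At $s=0$, \eqref{zeq} and \eqref{pup} give
$$
z_0'=10p-3+z_0\le-\frac{3-z_0}6 .
$$
Since $0\le u\le3/z\le3/z_0$, the solution continues as long as $z_0$ stays away from zero. Thus $T<\infty$, $z_0$ decreases to $0$, and
\begin{equation}\label{z0}
z_0(t)\ge(T-t)/3\qquad\text{for $t$ near $T$.}
\end{equation}

\medskip
\noindent\textbf{Step 2. A barrier.}
Fix $t_1<T$, $z_1\in(0,3)$, $\theta\ge0$ and a nondecreasing $C^1$ function $\gamma(t)\ge0$. On the set $D=\{(s,t):t_1\le t<T,\ z(s,t)\le z_1\}$, consider
$$
F=\theta+\gamma(t)\big(z_1-z-4(t-t_1)\big).
$$
Suppose that $p>F$ on the parts of $D$ where $t=t_1$ or $z=z_1$, but not on all of $D$. The part of $D$ with $t\le T'<T$ is compact, so there is a first time $t$ at which $p=F$ at some point $s$. We claim that at this point
\begin{equation}\label{contact}
\frac{2p(1-4p)\,z_0}{z^2}<\gamma'(t)\,z_1 .
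\end{equation}

Indeed, $F$ is nonincreasing in $s$. For $s'\le s$ we therefore have $p(s',t)\ge F(s',t)\ge F(s,t)=p(s,t)$. Integrating over $[0,s]$ gives $z-sp\ge z_0$. Also, $\mathcal Pz\ge-4$ by \eqref{Peq} and \eqref{pup}. Hence, at the contact point,
$$
0\ge\mathcal P(p-F)\ge\mathcal Pp+\gamma(\mathcal Pz+4)-\gamma'z_1\ge\frac{2p(1-4p)z_0}{z^2}+\frac p3-\gamma'z_1 ,
$$
which proves \eqref{contact}.

\medskip
\noindent\textbf{Step 3. $p\to\frac14$ as $z\to0$.}
Let
$$
\theta^*=\lim_{\ep\to0}\ \inf\{p(s,t):z(s,t)\le\ep\}.
$$
Note that $z(s,t)\to0$ forces $t\to T$.

First apply Step 2 with $\theta=0$, $z_1=1$ and $T-t_1\le\frac18$. Take for $\gamma$ a positive constant so small that $p>F$ at $t=t_1$. Then \eqref{contact} is impossible, so $p>F$ on $D$. This gives $\theta^*\ge\gamma/2>0$.

Now suppose that $\theta^*<\frac14$. Choose $\ep>0$ such that $\xi(1-4\xi)\ge300\ep$ whenever $|\xi-\theta^*|\le\ep$. With $d=T-t_1$, put
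$$
\theta=\theta^*-\frac\ep2,\qquad z_1=10d,\qquad \gamma(t)=\frac\ep{z_1}\Big(1-\frac{(T-t)^2}{d^2}\Big).
$$
Take $d$ so small that \eqref{z0} holds for $t\ge t_1$ and that $p>\theta$ on $D$. Then $p>F$ where $t=t_1$ or $z=z_1$. At a first contact point we would have $\theta<p\le\theta+\ep$, and therefore
$$
\frac{2p(1-4p)z_0}{z^2}\ge\frac{600\,\ep\,(T-t)/3}{100d^2}=\gamma'(t)z_1 ,
$$
contrary to \eqref{contact}. So $p>F$ on $D$. Letting $z\to0$ gives
$$
\theta^*\ge\theta+\frac6{10}\ep=\theta^*+\frac\ep{10},
$$
a contradiction. Hence $\theta^*=\frac14$.

\medskip
\noindent\textbf{Step 4. Convergence.}
Let $\lambda^2=2z_0(t)$ and $s=\lambda^2|y|^2$. By \eqref{pup}, $z\le z_0+s/4$, so $z\to0$ locally uniformly in $y$. By Step 3,
$$
p\to\frac14,\qquad \lambda^{-2}z\to\frac12+\frac{|y|^2}4 .
$$
The first formula in \eqref{zeq} then gives $\lambda^2\rho(\lambda y,t)\to Q(y)$.

Choose $z_*>0$ such that $p\ge\frac18$ where $z\le z_*$. Since $0\le u\le3/z$ and $z<3$, we have $|\rho|\le3/z$. Where $z\le z_*$, it follows that
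$$
\lambda^2|\rho(\lambda y,t)|\le\frac{3}{\frac12+\frac18|y|^2}\in L^2(\R^3),
$$
and dominated convergence applies. Where $z>z_*$, the function $\rho$ is bounded by $3/z_*$. By \eqref{L1}, its $L^2$ norm on this set is bounded uniformly in $t<T$. After rescaling, this part has norm $O(\lambda^{1/2})$. The proposition follows.
\end{proof}

\subsection{An ancient solution}

\begin{lem}\label{Lanc}
There is a radial Schwartz function $g$, with $\hat g$ supported in $\{|\xi|\le\frac12\}$, that has the following property. Define $\ell_0(t)$ for $t\le0$ by $\hat\ell_0(t)=e^{t(1-|\xi|^2)}\hat g$. For every sufficiently small $\sigma>0$, equation \eqref{JL} has a solution $\rho^\sharp=\sigma\ell_0+h^\sharp$ on $(-\infty,0]$ such that
$$
\|\ell_0(t)\|_Y\le Ce^{0.7t},\qquad \|h^\sharp(t)\|_Y\le C\sigma^2e^{1.4t},
$$
and $\rho^\sharp(0)$ satisfies the hypotheses of Proposition \ref{Prad}. The constant $C$ depends only on $g$.
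\end{lem}

\begin{proof}
For radial $f\in Y$ we have
$$
|\bar f|\le C\|f\|_Y(1+s)^{-3/2},\qquad |\bar f_s|\le C\|f\|_Y(1+s)^{-5/2}.
$$
Here the second bound uses $|f_r|\le r\|D^2f\|_\infty$ for $s\le1$, and $2s\bar f_s=f-3\bar f$ for $s\ge1$. For $\kappa>0$, let $\mathcal C_\kappa$ be the set of radial $f\in Y$ such that, for some $c>0$,
$$
-\bar f_s\ge c(1+s)^{-5/2},\qquad \kappa\bar f+\bar f_s\ge c(1+s)^{-3/2}.
$$
By the bounds above, $\mathcal C_\kappa$ is an open cone in the radial subspace of $Y$.

The Gaussian $G=e^{-|x|^2}$ has $\bar G=\int_0^1e^{-\vartheta^2s}\vartheta^2d\vartheta$. Thus $-\bar G_s\le\bar G$, and $G\in\mathcal C_2$. By openness, $\mathcal C_2$ contains a radial Schwartz function $g_1$ with compactly supported Fourier transform. For large $n$, the function $g=g_1(\cdot/n)$ lies in $\mathcal C_{2/n^2}\subset\mathcal C_{1/12}$, and $\hat g$ is supported in $\{|\xi|\le\frac12\}$.

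On this support $1-|\xi|^2\ge\frac34$, which gives the bound for $\ell_0$. Next, $\|\nabla K_0f'\|_{C^2}\le C\|f'\|_Y$, and so
$$
\|e^{t\Delta}\B_0(f,f')\|_Y\le Ct^{-1/2}(1+t)^2\|f\|_Y\|f'\|_Y .
$$
Since $1.4>1$, the map
$$
h\mapsto\int_{-\infty}^te^{(t-t')(\Delta+1)}\B_0(\sigma\ell_0+h,\sigma\ell_0+h)(t')\,dt'
$$
is a contraction, for small $\sigma$, on a ball of radius $C\sigma^2$ of radial functions in the norm $\sup_{t\le0}e^{-1.4t}\|h(t)\|_Y$. Let $h^\sharp$ be its fixed point.

Then $\rho^\sharp(0)=\sigma(g+O(\sigma))$ in $Y$. For small $\sigma$, this function is at least $-1$ and lies in $\mathcal C_{1/12}$. It is smooth with bounded derivatives by parabolic regularity. Finally, membership in $\mathcal C_{1/12}$ gives $w>\frac13$ and $0<-w_s\le\frac1{12}(w-\frac13)$, which implies \eqref{shape}.
\end{proof}

\section{Growth of small initial functions}

In this section we show that solutions of \eqref{E} with arbitrarily small data can follow $1+\rho^\sharp$ on large balls. Let $0<\beta,\mu\le\frac1{200}$. For small $\delta>0$ put
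$$
L=\ln\frac1\delta,\qquad R=\delta^{-1/4},\qquad T_\delta=\frac{100L}\beta .
$$
Unless stated otherwise, $o(1)$ and $O(\cdot)$ refer to $\delta\to0$ with $\beta$ and $\mu$ fixed. We write $O(\delta^\infty)$ for a quantity that is $O(\delta^n)$ for every $n$.

\subsection{A slowly varying background}

Let $S(\xi)=1/(1+e^{-\xi})$. Fix a smooth function $\psi\ge0$ on $\R^3$ with $\psi(X)=0$ for $|X|\le2$ and $\psi(X)=|X|$ for $|X|\ge3$. Let $V$ be the solution of \eqref{E} with
$$
V(x,0)=S\big(-L-\psi(x/R)\big),
$$
and let $U(t)=S(\beta t-L)$, which is a spatially constant solution. Since $|S^{(j)}|\le C_jS$ and $S(\xi)\le e^\xi$,
\begin{equation}\label{Vsmall}
\|V(0)\|_{W^{k,1}}\le C_k\delta R^3=C_k\delta^{1/4}.
\end{equation}

\begin{lem}\label{Lslow}
For small $\delta$, the solution $V$ exists on $[0,2T_\delta]$. Uniformly on this interval,
$$
0\le V\le1+o(1),\qquad\|\nabla V\|_\infty=o(1),\qquad\sup_{|x|\le2R}|V-U|=O(\delta^\infty).
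$$
\end{lem}

\begin{proof}
Let $X=x/R$ and $\epsilon=R^{-2}=\delta^{1/2}$. With derivatives taken in $X$, equation \eqref{E} reads
$$
V_t-\beta V(1-V)=\epsilon\Delta V-\epsilon\nabla\cdot\big(V\nabla(\mu^2-\epsilon\Delta)^{-1}V\big).
$$
We build an approximate solution $W=\sum_{j=0}^J\epsilon^jV_j$. Take $V_0=S(\beta t-L-\psi(X))$. For $j\ge1$, solve
$$
\partial_tV_j=\beta(1-2V_0)V_j+P_j,\qquad V_j(0)=0,
$$
where
$$
P_j=\Delta V_{j-1}-\sum_{i+k+l=j-1}\mu^{-2-2l}\,\nabla\cdot(V_i\nabla\Delta^lV_k)-\beta\sum_{i=1}^{j-1}V_iV_{j-i}.
$$

We claim that $|\partial_X^\alpha V_j|\le C(1+t)^CV_0$ for all $j$ and $\alpha$, with constants independent of $\delta$. This is clear for $j=0$. If it holds up to $j-1$, then all derivatives of $P_j/V_0$ are bounded by polynomials in $t$. Moreover,
$$
\frac{V_j}{V_0}(t)=\int_0^t\exp\Big(-\beta\int_{t'}^tV_0\Big)\frac{P_j}{V_0}(t')\,dt' .
$$
The claim for $j$ follows, because $V_0\ge0$ has bounded derivatives. The same induction shows that $V_j=0$ on $\{|X|\le2\}$ for $j\ge1$. Hence on $[0,2T_\delta]$ we have
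$$
W=U\ \text{ for }|x|\le2R,\qquad W=V_0+o(1),\qquad\nabla_xW=o(1).
$$

We use the identity
$$
(\mu^2-\epsilon\Delta)^{-1}=\sum_{l<J}\epsilon^l\mu^{-2-2l}\Delta^l+\epsilon^J\mu^{-2J}(\mu^2-\epsilon\Delta)^{-1}\Delta^J ,
$$
together with the bound $\mu^{-2}$ for the resolvent on $L^\infty$. They show that $W$ solves \eqref{E} up to an error $O(\epsilon^{J+1}L^C)$ in $L^\infty$.

Return to the variable $x$. The nonlinearity of \eqref{E} is Lipschitz from bounded subsets of $C^1$ to $L^\infty$. So, as long as $\|V-W\|_{C^1}\le1$, Gronwall's inequality gives
$$
\|V-W\|_{C^1}\le Ce^{C_1t}\epsilon^{J+1}L^C,
$$
where $C_1$ depends on $\mu$ but not on $J$. Since $e^{2C_1T_\delta}$ is a fixed power of $1/\delta$, this is $O(\delta^n)$ for any given $n$ once $J$ is large. Nonnegativity of $V$ follows from the maximum principle.
\end{proof}

Since $\|\Delta K_\mu\|_{L^2\to L^2}\le1$, Lemma \ref{Lslow} and \eqref{a2} give, on $[0,2T_\delta]$ and for small $\delta$,
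\begin{equation}\label{AV}
\|e^{\tau\Delta}A_V\|_{L^2\to L^2}\le1.1+o(1)\,\tau^{-1/2}.
\end{equation}

\subsection{Reaching the ancient solution}

Fix $g$ as in Lemma \ref{Lanc}. Fix also $\sigma>0$, small enough for that lemma and for the contraction in the next proof. Continue $\rho^\sharp$ to its maximal interval $(-\infty,T^\sharp)$.

\begin{prop}\label{Preach}
Let $0<t_1<T^\sharp$ and $\eta'>0$. There is $\ep_0>0$ such that the following holds for all $\beta,\mu\in(0,\ep_0]$ and all sufficiently small $\delta$. There is a positive smooth function $\varphi_\delta$, with $\|\varphi_\delta\|_{W^{k,1}}\le C_k\delta^{1/4}$ for every $k$, whose solution $u^\delta$ exists on $[0,T_\delta+t_1]$ and satisfies $u^\delta-V\in C_tL^2$ and
$$
\|(u^\delta-V)(T_\delta+t_1)-\rho^\sharp(t_1)\|_2\le\eta' .
$$
The constants $C_k$ do not depend on $\delta$.
\end{prop}

\begin{proof}
Write $T=T_\delta$, and shift time so that the initial time is $-T$. Then $1-U(t)\le e^{L-\beta(T+t)}$. Put $I(t)=\int_t^0(1-U)$. For $-T/2\le t\le0$ we have $I(t)=o(1)$. For all $t\ge-T$ we have $I(t)\le(L+1)/\beta\le T/50$. Hence
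\begin{equation}\label{I}
I(t)\le o(1)+|t|/25\qquad\text{on }[-T,0].
\end{equation}

\medskip
\noindent\textbf{Step 1. The initial function.}
The operator $\Delta+A_U$ is a Fourier multiplier with symbol
$$
\omega(\xi,t)=-|\xi|^2+U\frac{|\xi|^2}{\mu^2+|\xi|^2}+\beta(1-2U).
$$
For $\sqrt\mu\le|\xi|\le\frac12$ we have $\omega\ge\frac34-\mu-\beta-(1-U)\ge0.74-(1-U)$.

Let $\zeta$ be a smooth radial cutoff with $0\le\zeta\le1$, equal to $1$ on $\{|x|\le1\}$ and to $0$ on $\{|x|\ge2\}$. Define $\ell$ on $[-T,0]$ by
$$
\hat\ell(\xi,t)=\big(1-\zeta(\xi/\sqrt\mu)\big)\,\hat g(\xi)\exp\Big(-\int_t^0\omega(\xi,t')\,dt'\Big).
$$
Then $\ell_t=(\Delta+A_U)\ell$. By \eqref{I}, for small $\delta$,
\begin{equation}\label{ell}
|\hat\ell(\xi,t)|\le2e^{0.7t}|\hat g(\xi)| .
\end{equation}
Each derivative in $\xi$ costs at most a factor $O(T)$. So every Schwartz seminorm of $\ell(t)$, and of $\nabla K_\mu\ell(t)$, is $O(T^Ce^{0.7t})$. In particular, the seminorms of $\ell(-T)$ are $O(\delta^2)$. Set
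$$
\varphi_\delta=V(-T)+\sigma\,\zeta(x/R)\,\ell(-T).
$$
Since $V(-T)\ge\delta/2$ for $|x|\le2R$, this function is positive for small $\delta$. The bound on its norms follows from \eqref{Vsmall}.

\medskip
\noindent\textbf{Step 2. Existence up to time $0$.}
We seek the $L^2$ solution of \eqref{F} in the form $f=\sigma\ell+h$. This means that $h=\Psi(h)$, where
$$
\Psi(h)(t)=E(t)+\int_{-T}^te^{(t-t')\Delta}\big[A_Vh+\B(\sigma\ell+h,\sigma\ell+h)\big]\,dt'
$$
and
$$
E(t)=\sigma e^{(t+T)\Delta}\big[(\zeta(\cdot/R)-1)\ell(-T)\big]+\sigma\int_{-T}^te^{(t-t')\Delta}(A_V-A_U)\ell\,dt' .
$$
We use the norm $\|h\|_*=\sup_{-T\le t\le0}e^{-1.3t}\|h(t)\|_2$.

With $D=V-U$, we have
$$
(A_V-A_U)\ell=-\nabla\cdot(\ell\nabla K_\mu D+D\nabla K_\mu\ell)-2\beta D\ell .
$$
The functions $D$ and $\nabla K_\mu D$ are bounded. They are $O(\delta^\infty)$ on $\{|x|\le R\}$, by Lemma \ref{Lslow} and the exponential decay of the kernel. On $\{|x|\ge R\}$, the $L^2$ norms of $\ell$ and $\nabla K_\mu\ell$ are $O(\delta^\infty)$. As $e^{1.3T}$ is a fixed power of $1/\delta$, we conclude that $\|E\|_*=o(1)$.

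By \eqref{AV}, the term of $\Psi$ containing $A_Vh$ has operator norm at most $1.1/1.3+o(1)\le0.85$. On the ball $\|h\|_*\le\sigma$, \eqref{ell} gives $\|\sigma\ell+h\|_2\le C\sigma e^{0.7t}$. By \eqref{b1}, the quadratic term then has norm at most $C\sigma^2$ and Lipschitz constant at most $C\sigma$, where $C$ depends only on $g$.

We require $\sigma$ to be so small that $C\sigma\le0.05$ and that $\|h^\sharp\|_*\le\sigma$. For small $\delta$, the map $\Psi$ is then a contraction of this ball with constant $0.9$. Let $h$ be its fixed point.

\medskip
\noindent\textbf{Step 3. Passage to the limit.}
Consider any sequence $(\beta,\mu,\delta)$ with $\beta,\mu\to0$, in which $\delta$ is so small in terms of $\beta$ and $\mu$ that all the $o(1)$ terms above, as well as $\mu^{-2}\|\nabla V\|_\infty$, tend to zero. It suffices to show that $f(t_1)\to\rho^\sharp(t_1)$ in $L^2$ along every such sequence.

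Fix a time $t'$. Then $V(t')\to1$ locally uniformly and boundedly, and $-\Delta K_\mu\to I$ strongly in $L^2$. By \eqref{a2}, for each $\phi\in L^2$,
\begin{equation}\label{strong}
\sup_{\tau>0}\ \frac{\|e^{\tau\Delta}(A_{V(t')}-I)\phi\|_2}{1+\tau^{-1/2}}\to0 .
\end{equation}
Also, for $t'\le0$, $\ell(t')\to\ell_0(t')$ in $L^2$ by \eqref{ell} and dominated convergence.

Duhamel's formula for $h^\sharp$ gives
\begin{align*}
\Psi(h^\sharp)(t)-h^\sharp(t)={}&E(t)-e^{(t+T)\Delta}h^\sharp(-T)\\
&+\int_{-T}^te^{(t-t')\Delta}\big[(A_V-I)h^\sharp+\B(\sigma\ell+h^\sharp,\sigma\ell+h^\sharp)-\B_0(\rho^\sharp,\rho^\sharp)\big]dt' .
\end{align*}
The first two terms tend to zero in $\|\cdot\|_*$. The integral is bounded in $L^2$ by $Ce^{1.4t}$, uniformly along the sequence. By \eqref{b1}, \eqref{b2}, \eqref{strong} and dominated convergence, it tends to zero locally uniformly in $t$. Since $1.4>1.3$, it also tends to zero in $\|\cdot\|_*$. Thus
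$$
\|h-h^\sharp\|_*\le10\,\|\Psi(h^\sharp)-h^\sharp\|_*\to0,
$$
and so $f(0)\to\rho^\sharp(0)$ in $L^2$.

On $[0,t_1]$ the solution $\rho^\sharp$ is bounded in $L^2$. We subtract the Duhamel formulas for $f$ and $\rho^\sharp$, and use \eqref{b1}, \eqref{b2}, \eqref{AV} and \eqref{strong}. Gronwall's inequality, applied as long as $\|f-\rho^\sharp\|_2\le1$, shows that $f$ eventually exists on $[0,t_1]$ and converges to $\rho^\sharp$ there. By Lemma \ref{Lloc}(2), $u^\delta=V+f$.
\end{proof}

\section{Stable and generic blow-up}

In this section we prove Theorems \ref{T1} and \ref{T2}. We say that $f\in L^2$ is \emph{$\eta$-close to $Q$ at scale $\lambda$} if $\|\mathcal R_{\lambda,y}f-Q\|_2\le\eta$ for some $y\in\R^3$.

\subsection{Persistence of the blow-up}

The damping term does not become small under rescaling, so we do not expect convergence to $Q$ when $\beta>0$. We show instead that the solution keeps returning to a fixed neighborhood of $Q$, at smaller and smaller scales.

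\begin{lem}\label{Lstab}
There are absolute constants $\eta,\ep_*,\theta\in(0,\frac12)$ with the following property. Let $f$ be an $L^2$ solution of \eqref{F} such that $f(t_0)$ is $\eta$-close to $Q$ at scale $\lambda$. Assume that $V$ exists and $A_V$ has size $m$ on $[t_0,t_0+3\lambda^2]$, and that
$$
\beta\le\ep_*,\qquad\lambda(\mu+m)\le\ep_* .
$$
Then $f$ blows up at a time $T^*\le t_0+2\lambda^2$. Moreover, there are times $t_n\uparrow T^*$ at which $f(t_n)$ is $\eta$-close to $Q$ at scale $\theta^n\lambda$.
\end{lem}

\begin{proof}
Passing to $\mathcal R_{\lambda,y}f(t_0+\lambda^2t)$ leaves $\beta$ unchanged, replaces $\mu$ by $\lambda\mu$, and replaces $A_V$ by an operator of size $\lambda m$. So we may assume that $t_0=0$, $\lambda=1$ and $\|f(0)-Q\|_2\le\eta$.

Let $\tilde f$ solve $\tilde f_t=\Delta\tilde f+\B_0(\tilde f,\tilde f)$ with $\tilde f(0)=f(0)$. For small $\eta$, \eqref{b1} shows that $\|\tilde f-Q_*\|_2\le C\eta$ on $[0,\frac12]$. Parabolic smoothing for the difference then gives $\|\tilde f(\frac12)-Q_*(\frac12)\|_{H^2}\le C\eta$.

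Fix $\eta<\frac12\min\{1,\|Q\|_2\}$ so small that Theorem \ref{TLZ} applies to $\mathcal R_{1/\sqrt2,0}\tilde f(\frac12)$ and gives $\tilde f$ a blow-up time $\tilde T\in[\frac34,\frac32]$. For some $\tilde y$ we then have
$$
\|\mathcal R_{\sqrt{\tilde T-t},\,\tilde y}\,\tilde f(t)-Q\|_2\le C(\tilde T-t)^\nu\qquad\text{for }\tfrac12<t<\tilde T .
$$
Fix $\theta\in(0,\frac12)$ with $C\theta^{2\nu}\le\eta/2$, and put $t_1=\tilde T-\theta^2$. Then $\tilde f(t_1)$ is $\frac\eta2$-close to $Q$ at scale $\theta$, and $\|\tilde f\|_2$ is bounded on $[0,t_1]$ by an absolute constant.

By \eqref{b1}, \eqref{b2} and Gronwall's inequality, if $\ep_*$ is small then $f$ exists on $[0,t_1]$, and
$$
\|f(t_1)-\tilde f(t_1)\|_2\le C(\beta+\mu^{1/2}+m)\le\eta/2 .
$$
Hence $f(t_1)$ is $\eta$-close to $Q$ at scale $\theta$.

The hypotheses hold again at time $t_1$, with $\lambda$ replaced by $\theta\lambda$. Iterating, we obtain times $t_n$ with $0<t_{n+1}-t_n\le\frac32\theta^{2n}$. Their limit $T^*$ is at most $2$, and $\|f(t_n)\|_2\ge\theta^{-n/2}(\|Q\|_2-\eta)\to\infty$.
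\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\noindent\textbf{Step 1. Choice of $\chi_*$, and blow-up of $u^\delta$.}
Let $\eta$ and $\ep_*$ be as in Lemma \ref{Lstab}. By Lemma \ref{Lanc} and Proposition \ref{Prad}, there are $t^\sharp\in(0,T^\sharp)$ and $\lambda\le\ep_*/3$ such that $\rho^\sharp(t^\sharp)$ is $\frac\eta2$-close to $Q$ at scale $\lambda$. Apply Proposition \ref{Preach} at the time $t^\sharp$, with $\eta'=\eta/2$. Choose $\chi_*$ so that \eqref{H} implies
$$
\beta,\mu\le\min\{\ep_0,\ \ep_*,\ \tfrac1{200}\}.
$$
None of these choices depends on $a$, $b$ or $\chi$.

Now fix $a,b,\chi$ satisfying \eqref{H}, and let $\delta$ be small. Then $f=u^\delta-V$ is $\eta$-close to $Q$ at scale $\lambda$ at time $T_\delta+t^\sharp$. By \eqref{AV}, $A_V$ has size $2$ on $[0,2T_\delta]$. So Lemmas \ref{Lstab} and \ref{Lloc}(2) show that $u^\delta$ blows up at a time $T^*\le2T_\delta-1$. Furthermore,
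\begin{itemize}
\item $0\le V\le2$ on $[0,T^*]$;
\item there are $t_n\uparrow T^*$ and $\lambda_n\to0$ such that $f(t_n)$ is $\eta$-close to $Q$ at scale $\lambda_n$.
\end{itemize}
Each $f(t_n)$ belongs to $L^2\cap\Cu$, and so tends to zero at infinity.

\medskip
\noindent\textbf{Step 2. Choice of a late time.}
Let $\bar u$ be the global solution with datum $u_0$, and put
$$
\bar M=\sup_{t\le T^*}\|\bar u(t)\|_\infty,\qquad M=\bar M+3 .
$$
By Lemma \ref{Lloc}(1) and \eqref{a1}, there are $\tau\in(0,1]$ and $m$ with the following property. Every datum bounded by $M$ generates a solution $\tilde V$ on a time interval of length $\tau$, and $A_{\tilde V}$ has size $m$ there. Fix $n$ so large that
\begin{equation}\label{late}
3\lambda_n^2\le\tau,\qquad\lambda_n(\mu+m)\le\ep_* .
\end{equation}

\medskip
\noindent\textbf{Step 3. Gluing.}
Let $M'=2+\max\{\bar M,\ \sup_{t\le t_n}\|u^\delta(t)\|_\infty\}$. Given a large number $\varrho$, choose $y$ such that $u_0\le1/\varrho$ on $\{|x-y|\le2\varrho\}$. This is possible because $u_0$ is small on large balls. Let $\tilde u$ be the solution with any nonnegative datum $\tilde u_0\in\Cu$ satisfying
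\begin{equation}\label{ball}
\|\tilde u_0-u_0-\varphi_\delta(\cdot-y)\|_\infty<1/\varrho .
\end{equation}

We apply Lemma \ref{Lloc}(3) with the bound $M'$. If $|x-y|\le\varrho$, we compare $\tilde u$ with $u^\delta(\cdot-y,t)$. The weighted distance of the data is then at most
$$
2/\varrho+\|u_0\|_\infty e^{-\mu\varrho/2}.
$$
If $|x-y|>\varrho$, we compare $\tilde u$ with $\bar u$. The weighted distance is then at most
$$
1/\varrho+\sup_{|x'|\ge\varrho/2}\varphi_\delta(x')+\|\varphi_\delta\|_\infty e^{-\mu\varrho/4}.
$$
Both quantities tend to zero as $\varrho\to\infty$. So for large $\varrho$, as long as $t\le t_n$ and $\tilde u\le M'$, we have
\begin{equation}\label{glue}
\begin{aligned}
|\tilde u(x,t)-u^\delta(x-y,t)|&\le1&&\text{for }|x-y|\le\varrho,\\
|\tilde u(x,t)-\bar u(x,t)|&\le1&&\text{for }|x-y|>\varrho .
\end{aligned}
\end{equation}
These bounds give $\tilde u\le M'-1$. By continuity, $\tilde u$ exists on $[0,t_n]$ and satisfies \eqref{glue} there.

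We also take $\varrho$ so large that $|f(x,t_n)|\le1$ for $|x|\ge\varrho$. Then \eqref{glue} shows that
$$
\tilde V(t_n):=\tilde u(t_n)-f(\cdot-y,t_n)
$$
is bounded by $\max\{3,\bar M+2\}\le M$. Let $\tilde V$ be the solution of \eqref{E} with this datum at time $t_n$. The difference $\tilde u-\tilde V$ is an $L^2$ solution of \eqref{F} with background $\tilde V$. At time $t_n$ it is $\eta$-close to $Q$ at scale $\lambda_n$. By \eqref{late} and Lemmas \ref{Lstab} and \ref{Lloc}(2),
$$
\Tm(\tilde u_0)\le t_n+2\lambda_n^2\le2T_\delta=\frac{200}\beta\ln\frac1\delta .
$$

\medskip
\noindent\textbf{Step 4. Conclusion.}
Let $\varphi(x)=\varphi_\delta(x-y)\,\zeta((x-y)/R')$, where $R'\ge1$ is so large that $\|\varphi-\varphi_\delta(\cdot-y)\|_\infty<1/(2\varrho)$. Then $0\le\varphi\in C_c^\infty$ and $\|\varphi\|_{W^{k,1}}\le C_k\delta^{1/4}$. Condition \eqref{ball} holds whenever $\|\tilde u_0-u_0-\varphi\|_\infty<1/(2\varrho)$.

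The rescaling of Section 2 changes norms and times by factors that depend only on $a,b,\chi$ and $k$. The theorem follows on taking $\delta=c\,\ep^4$, with $c=c(a,b,\chi,k)$ small. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $O$ be a nonempty relatively open subset of $X_+$. It suffices to find a nonempty open subset of $O$ on which $\Tm<\infty$. If $\Tm<\infty$ on all of $O$, there is nothing to prove.

Otherwise, choose $u_0\in O$ with $\Tm(u_0)=\infty$. Since $u_0\in C_0$, Theorem \ref{T1} applies. Since $W^{k,1}\subset X$, we have $u_0+\varphi\in O$ when $\ep$ is small. Since $X\subset C_0$, the set
$$
\{\tilde u_0\in O:\ \|\tilde u_0-u_0-\varphi\|_\infty<r\}
$$
is open in $X_+$. It contains $u_0+\varphi$, and all of its elements blow up in finite time. \qed

\section{Global existence of small solutions when $\chi a/b$ is small}

In this section we return to \eqref{main} and treat it as a perturbation of the Fisher--KPP equation.

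\begin{proof}[Proof of Theorem \ref{T3}]
Write $u(x,t)=\frac ab\,w(\sqrt a\,x,at)$, and put $\Lambda=\chi a/b$ and $K=(1-a\Delta)^{-1}$. Then
$$
w_t=\Delta w-\Lambda\nabla\cdot(w\nabla Kw)+w(1-w).
$$
The operator $K$ is convolution with a probability measure. It therefore has norm at most one on every H\"older space, whatever the value of $a$.

If $\|u_0\|_\infty$ is small enough, then by local existence and smoothing $\|w(1)\|_{C^3}\le1$. We restart at this time, and let $H(t)$ be the supremum of $\|w\|_{C^{2,1/2}(\R^3)}$ over $[1,t]$. This is a continuous function of $t$.

As long as $3\Lambda H\le1$, we have $\Lambda|\Delta Kw|\le1$, and hence
$$
w_t\le\Delta w-\Lambda\nabla Kw\cdot\nabla w+w(2-w).
$$
So $0\le w\le2$. Next, write the equation as
$$
w_t=(\Delta-1)w+G,\qquad G=2w-w^2-\Lambda\nabla\cdot(w\nabla Kw).
$$
By interpolation, $\|G\|_{C^{1/2}}\le C(1+H^{1/5})+C\Lambda H^2$. The Schauder estimate for $\partial_t-\Delta+1$ in the space variables \cite{Lu} holds with a constant independent of the time interval. It gives $H\le C+C\sup_t\|G\|_{C^{1/2}}$. Absorbing the term $H^{1/5}$, we obtain
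$$
H\le C_1+C_1\Lambda H^2,
$$
where $C_1$ is an absolute constant, which we may take larger than both $1$ and $H(1)$.

If $\Lambda\le c_*:=1/(8C_1^2)$, then $H\le2C_1$ implies both $3\Lambda H\le1$ and $H\le\frac32C_1$. By continuity, $H\le2C_1$ on the whole maximal interval. The solution is therefore global and bounded.
\end{proof}

\end{document}
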